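\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\allowdisplaybreaks

\newcommand{\cx}{\mathcal{X}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\ls}{\lesssim}
\newcommand{\ve}{\varepsilon}
\newcommand{\cgg}{\mathring{\mathcal{G}}_0^\eta(\beta,\gamma)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Pointwise Characterization of Besov and
Triebel--Lizorkin Spaces on Spaces of Homogeneous Type
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
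Primary 46E36; Secondary 46E35, 42B25.\endgraf
{\it Key words and phrases.} space of homogeneous type, Besov space,
Triebel--Lizorkin space, Haj\l asz gradient, Poincar\'e type inequality, absorption.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad This article gives a short proof of a theorem of
Alvarado, Wang, Yang, and Yuan, which identifies the homogeneous Besov and
Triebel--Lizorkin spaces on a space of homogeneous type with the corresponding
spaces defined by Haj\l asz gradients. The proof needs no Calder\'on reproducing
formula, wavelets, or dyadic cubes. Beyond elementary facts, it relies only on the
Fefferman--Stein maximal inequality. Both scales and all admissible exponents are
treated at once, and the lower bound on the measure assumed in the original
theorem turns out to be unnecessary.}
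\end{minipage}
\end{center}

\section{Introduction}\label{intro}

The smoothness of a function can be measured by the size of its Littlewood--Paley
pieces or by inequalities between its values at pairs of points. The first method
leads to the Besov spaces $\dot B^s_{p,q}$ and the Triebel--Lizorkin spaces
$\dot F^s_{p,q}$. The second goes back to Haj\l asz \cite{h96}. By allowing one
gradient for each scale, Koskela et al. \cite{kyz11} obtained from it the spaces
$\dot N^s_{p,q}$ and $\dot M^s_{p,q}$. They proved in \cite{kyz10,kyz11} that the two
methods agree on $\mathbb R^n$ and on RD-spaces, where the measure is both doubling
and reverse doubling; see \cite{hmy08} for the Littlewood--Paley theory in that
setting. On doubling metric measure spaces, Gogatishvili et al. \cite{gkz13} and
Bonk et al. \cite{bss18} described these Haj\l asz type spaces by differences and by
hyperbolic fillings, respectively. Those descriptions start from functions, not
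from distributions.

On a general space of homogeneous type in the sense of Coifman and Weiss
\cite{cw71}, the wavelets of Auscher and Hyt\"onen \cite{ah13} led He et al.
\cite{hlyy} to approximations of the identity with exponential decay and to the
associated Calder\'on reproducing formulae. With these tools, Wang et al.
\cite{whhy,whyy} developed $\dot B^s_{p,q}$ and $\dot F^s_{p,q}$ as spaces of
distributions. Alvarado et al. \cite[Theorem 2.16]{awyy} then showed that
$\dot M^s_{p,q}=\dot F^s_{p,q}$ and $\dot N^s_{p,q}=\dot B^s_{p,q}$ when the measure has
a weak lower bound. Their proof passes through grand Besov and Triebel--Lizorkin
spaces by means of the discrete Calder\'on reproducing formula. It also needs a
Sobolev--Poincar\'e inequality, proved by a long analysis of level sets, and a second
approximation of the identity. For $p\le1$, a global Sobolev embedding and weak
compactness serve to turn distributions into functions, and this is where the lower
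bound enters. The recent matrix-weighted Besov version of Li et al. \cite{lyy26}
likewise uses a reproducing formula, grand maximal functions, and a weak lower bound.

The purpose of this article is to prove the theorem of \cite{awyy} directly from the
definitions, without the lower bound. Each inclusion comes from one pointwise estimate.

The first estimate is a Poincar\'e type inequality. As in Haj\l asz
\cite[Theorem 8.7]{h03}, we join two points by a chain of points at which the
gradient is controlled. We take these points in concentric balls and, in the spirit
of Hedberg \cite{hed72}, stop at a scale determined by the gradient at the endpoint.
The resulting bound can simply be integrated.

The second estimate replaces the reproducing formula. We expand a test function by
the identity $\sum_jQ_j=I$, which is part of the definition of an approximation of
the identity. As in Coifman's construction of reproducing formulae (see
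\cite{djs85}), the distant scales give a small remainder. However, we do not invert
any operator. We absorb the remainder into a supremum over test functions whose width
and scale of smoothness vary independently. The other scales are absorbed through the
factorization $|Q_jf|=|Q_jf|^{1-r}|Q_jf|^r$, a device known from Str\"omberg and
Torchinsky \cite{st89} and Rychkov \cite{ry99}. The bound so obtained does not depend
on the scale of smoothness, and hence it also shows that the distribution is a
function. Our supremum is a two-parameter variant of the grand Littlewood--Paley
function of \cite{kyz10}. For Hardy spaces, a grand maximal function was
controlled without a Calder\'on reproducing formula by Uchiyama \cite{u80}.

The article is arranged in the following way.

Section \ref{s2} contains the definitions and the main result, Theorem \ref{mr}.

In Section \ref{s3}, we prove the Poincar\'e type inequality (Lemma \ref{poin}) and
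embed the Haj\l asz type spaces into the Besov and Triebel--Lizorkin spaces.

In Section \ref{s4}, we carry out the absorption argument (Proposition \ref{key}),
obtain the opposite embeddings, and complete the proof of Theorem \ref{mr}.

We end this section with some notation. We write $\nn:=\{1,2,\dots\}$,
$\zz_+:=\nn\cup\{0\}$, $a\wedge b:=\min\{a,b\}$, and $a\vee b:=\max\{a,b\}$.
Functions are complex-valued, except that gradients and maximal functions take values
in $[0,\infty]$. The letter $C$ and the constants implicit in $\ls$ and $\sim$ depend
only on the space, the approximation of the identity, and the fixed exponents.
Further dependence is shown by a subscript. For a class $\ct$ of functions,
$c\,\ct:=\{c\phi:\ \phi\in\ct\}$.

\section{Besov, Triebel--Lizorkin, and Haj\l asz type spaces on spaces of
homogeneous type}\label{s2}

In this section, we fix the setting, which is that of \cite{awyy}, and state the theorem.

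\begin{definition}
A \emph{quasi-metric} on a set $\cx$ is a symmetric function
$d:\cx\times\cx\to[0,\infty)$ that vanishes exactly on the diagonal and satisfies
$d(x,z)\le A_0[d(x,y)+d(y,z)]$ for some constant $A_0\ge1$. Let
$B(x,R):=\{y:\ d(x,y)<R\}$. Given a measure $\mu$, let $V_R(x):=\mu(B(x,R))$ and
$V(x,y):=\mu(B(x,d(x,y)))$. We call $(\cx,d,\mu)$ a \emph{space of homogeneous type} if
$0<V_{2R}(x)\le C_{(\mu)}V_R(x)<\infty$ for all $x\in\cx$ and $R>0$. Its
\emph{upper dimension} is $\omega:=\log_2C_{(\mu)}$, with $C_{(\mu)}$ the least such constant.
\end{definition}

As in \cite{awyy}, the balls centered at a point form a basis of open neighborhoods of
that point, $\mu$ is Borel regular, and $\mu(\cx)=\infty$. In particular, $\omega>0$.
We fix any $\delta\in(0,(2A_0)^{-1}]$ and put
$$\Lambda_k(x,y):=1+\delta^{-k}d(x,y),\qquad
Mh(x):=\sup_{R>0}\frac1{V_R(x)}\int_{B(x,R)}|h|\,d\mu .$$
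The quasi-triangle inequality and the doubling condition give
\begin{equation}\label{doub}
\Lambda_k(x,z)\le A_0\Lambda_k(x,y)\Lambda_k(y,z),\qquad
V_R(x)\ls\left[1+\frac{R+d(x,y)}{\rho}\right]^\omega V_\rho(y)
\end{equation}
for all $x,y,z\in\cx$, $k\in\zz$, and $R,\rho>0$. Summation over annuli gives
\begin{equation}\label{max}
\frac1{V_{\delta^k}(x)}\int_\cx\Lambda_k(x,y)^{-t}|h(y)|\,d\mu(y)\le C_tMh(x)
\qquad\text{for any }t>\omega.
\end{equation}

\begin{definition}[\cite{hmy08}]
Let $x\in\cx$, $R>0$, $\beta\in(0,1]$, $\gamma>0$, and
$$D_\gamma(x,y;R):=\frac1{V_R(x)+V(x,y)}\left[\frac R{R+d(x,y)}\right]^\gamma .$$
The space $\cg(x,R,\beta,\gamma)$ of \emph{test functions} consists of all $\phi$ for
which there is a constant $c$ such that
$$|\phi(y)|\le cD_\gamma(x,y;R),\qquad
|\phi(y)-\phi(y')|\le c\left[\frac{d(y,y')}{R+d(x,y)}\right]^\beta D_\gamma(x,y;R)$$
whenever $y,y'\in\cx$ and $d(y,y')\le(2A_0)^{-1}[R+d(x,y)]$. The least such $c$ is the
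norm of $\phi$.
\end{definition}

Different pairs $(x,R)$ give equivalent norms on one Banach space $\cg(\beta,\gamma)$,
which embeds continuously into $L^1(\cx)\cap L^\infty(\cx)$. Its elements of integral
zero form $\mathring\cg(\beta,\gamma)$. For $\beta,\gamma\in(0,\eta)$, the closure of
$\mathring\cg(\eta,\eta)$ in $\cg(\beta,\gamma)$ is denoted by $\cgg$. The elements of
its dual $(\cgg)'$ are called \emph{distributions}.

\begin{definition}\label{ati}
Let $\nu>0$, $a\in(0,1]$, $\eta\in(0,1)$, and
$$E_k(x,y):=\frac{\exp\{-\nu[\delta^{-k}d(x,y)]^a\}}{\sqrt{V_{\delta^k}(x)V_{\delta^k}(y)}}.$$
By an \emph{approximation of the identity} we mean a sequence $\{Q_k\}_{k\in\zz}$ of
bounded integral operators on $L^2(\cx)$ with the following properties, in which
$d(x,x')\le\delta^k$ and $d(y,y')\le\delta^k$:
\begin{enumerate}
\item[(i)] $\sum_{k\in\zz}Q_kh=h$ in $L^2(\cx)$ for every $h\in L^2(\cx)$;
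\item[(ii)] $|Q_k(x,y)|\ls E_k(x,y)$;
\item[(iii)] $|Q_k(x,y)-Q_k(x',y)|+|Q_k(y,x)-Q_k(y,x')|\ls[\delta^{-k}d(x,x')]^\eta E_k(x,y)$;
\item[(iv)] $|Q_k(x,y)-Q_k(x',y)-Q_k(x,y')+Q_k(x',y')|
\ls[\delta^{-2k}d(x,x')d(y,y')]^\eta E_k(x,y)$;
\item[(v)] $\int_\cx Q_k(x,\cdot)\,d\mu=\int_\cx Q_k(\cdot,y)\,d\mu=0$.
\end{enumerate}
\end{definition}

The exp-ATIs of \cite{hlyy,awyy} are defined by the same conditions, with $E_k$
multiplied by a further factor that is at most $1$. Thus every exp-ATI satisfies
Definition \ref{ati}. From now on, $\{Q_k\}_{k\in\zz}$ is fixed. The function $E_k$ is
symmetric and, by \eqref{doub},
\begin{equation}\label{dec}
E_k(x,y)\le C_t[V_{\delta^k}(x)]^{-1}\Lambda_k(x,y)^{-t}\qquad\text{for any }t>0.
\end{equation}
For a distribution $f$, let $Q_kf(x):=\langle f,Q_k(x,\cdot)\rangle$. This is a
well-defined continuous function; see \eqref{qt} and Lemma \ref{expand}(i) below.

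For a sequence $\{h_k\}_{k\in\zz}$ of measurable functions, we use the quasi-norms
$$\|\{h_k\}\|_{L^p(\ell^q)}:=\big\|\,\|\{h_k\}\|_{\ell^q}\big\|_{L^p(\cx)},\qquad
\|\{h_k\}\|_{\ell^q(L^p)}:=\big\|\{\|h_k\|_{L^p(\cx)}\}\big\|_{\ell^q}.$$

\begin{definition}[\cite{whhy,kyz11,awyy}]
Let $\beta,\gamma\in(0,\eta)$ and $s\in(0,\beta\wedge\gamma)$. Let $Y$ be either
$L^p(\ell^q)$ with $p<\infty$, or $\ell^q(L^p)$.
\begin{enumerate}
\item[(i)] The space $\dot A^s_Y$ consists of all $f\in(\cgg)'$ with
$\|f\|_{\dot A^s_Y}:=\|\{\delta^{-ks}Q_kf\}\|_Y<\infty$. It is the
\emph{Triebel--Lizorkin space} $\dot F^s_{p,q}(\cx)$ if $Y=L^p(\ell^q)$, and the
\emph{Besov space} $\dot B^s_{p,q}(\cx)$ if $Y=\ell^q(L^p)$.
\item[(ii)] A sequence $\{g_k\}_{k\in\zz}$ of nonnegative measurable functions is an
\emph{$s$-Haj\l asz gradient} of a measurable function $u$, written
$\{g_k\}\in\dd^s(u)$, if there is a null set $Z$ such that
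$$|u(x)-u(y)|\le[d(x,y)]^s[g_k(x)+g_k(y)]$$
whenever $k\in\zz$, $x,y\notin Z$, and $\delta^{k+1}\le d(x,y)<\delta^k$.
\item[(iii)] The space $\dot H^s_Y$ consists of all measurable $u$ with
$\|u\|_{\dot H^s_Y}:=\inf_{\{g_k\}\in\dd^s(u)}\|\{g_k\}\|_Y<\infty$. It is the
\emph{Haj\l asz--Triebel--Lizorkin space} $\dot M^s_{p,q}(\cx)$ if $Y=L^p(\ell^q)$, and
the \emph{Haj\l asz--Besov space} $\dot N^s_{p,q}(\cx)$ if $Y=\ell^q(L^p)$.
\end{enumerate}
\end{definition}

The main result reads as follows.

\begin{theorem}\label{mr}
Let $\beta,\gamma\in(0,\eta)$ and $s\in(0,\beta\wedge\gamma)$.
\begin{enumerate}
\item[{\rm(i)}] For $p\in(\omega/(\omega+s),\infty)$ and $q\in(\omega/(\omega+s),\infty]$,
one has $\dot M^s_{p,q}(\cx)=\dot F^s_{p,q}(\cx)$.
\item[{\rm(ii)}] For $p\in(\omega/(\omega+s),\infty]$ and $q\in(0,\infty]$,
one has $\dot N^s_{p,q}(\cx)=\dot B^s_{p,q}(\cx)$.
\end{enumerate}
More precisely, the formula $\langle u,\phi\rangle:=\int_\cx u\phi\,d\mu$ defines a
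bijection from the space on the left, taken modulo almost everywhere constant
functions, onto the space on the right, and the two quasi-norms are equivalent.
\end{theorem}

\begin{remark}
Theorem \ref{mr} is \cite[Theorem 2.16]{awyy}, with the same range of parameters but
without the hypothesis that $V_R(x_0)\gtrsim R^\omega$ for some $x_0\in\cx$ and all
$R\ge1$. The inhomogeneous result deduced from that theorem in
\cite[Section 4]{awyy} is not discussed here.
\end{remark}

\section{Embedding of Haj\l asz type spaces via a Poincar\'e type inequality}\label{s3}

In the rest of the article, the parameters are those of Theorem \ref{mr}, with
$Y:=L^p(\ell^q)$ in case (i) and $Y:=\ell^q(L^p)$ in case (ii). This section is
devoted to the first inclusion.

\begin{theorem}\label{h-a}
Every $u\in\dot H^s_Y$ is integrable on balls and defines an element of $(\cgg)'$ by
absolutely convergent integrals. Moreover, $\|u\|_{\dot A^s_Y}\ls\|u\|_{\dot H^s_Y}$.
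\end{theorem}

We prepare the proof with three lemmas. The first is the Fefferman--Stein inequality,
which contains the Hardy--Littlewood maximal theorem.

\begin{lemma}[{\cite[Theorem 1.2]{gly09}}]\label{fs}
For $p_0\in(1,\infty)$, $q_0\in(1,\infty]$, and any sequence $\{h_k\}$ of measurable functions,
$\|\{Mh_k\}\|_{L^{p_0}(\ell^{q_0})}\le C_{p_0,q_0}\|\{h_k\}\|_{L^{p_0}(\ell^{q_0})}$.
\end{lemma}

Fix $\ve\in(0,s)$ so small that
$$s+\ve<\beta\wedge\gamma,\qquad r:=\frac{\omega}{\omega+s-\ve}<p,$$
and, in case (i), also $r<q$. Then $0<r<1$ and
\begin{equation}\label{r}
\omega(1-r)=(s-\ve)r.
\end{equation}
For a sequence $\{g_k\}_{k\in\zz}$ of nonnegative measurable functions, define
\begin{equation}\label{env}
G_k:=\sum_{j\in\zz}\delta^{|j-k|\ve r}g_j^r,\qquad g_k^*:=(G_k+MG_k)^{1/r}.
\end{equation}
The idea of merging a gradient sequence into one function, at the price of a little
smoothness, comes from \cite{kyz11}. Slowly varying majorants of this kind are
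also known as frequency envelopes \cite{tao01}. The next lemma is the only place where
cases (i) and (ii) differ.

\begin{lemma}\label{envl}
For all $j,k\in\zz$, one has $g_j\le g_j^*\le\delta^{-|j-k|\ve}g_k^*$. Moreover,
$\|\{g_k^*\}\|_Y\ls\|\{g_k\}\|_Y$.
\end{lemma}

\begin{proof}
The first claim follows from $g_j^r\le G_j\le\delta^{-|j-k|\ve r}G_k$. Let $Y_r$ be the
space $Y$ with $(p,q)$ replaced by $(p/r,q/r)$. Its quasi-norm is invariant under
shifts of the index and becomes countably subadditive when raised to the power
$1\wedge(q/r)$. Hence $\|\{G_k\}\|_{Y_r}\ls\|\{g_k^r\}\|_{Y_r}=\|\{g_k\}\|_Y^r$. It remains
to note that $M$ is bounded on $Y_r$. This follows from Lemma \ref{fs} in case (i), and
from the boundedness of $M$ on $L^{p/r}(\cx)$ in case (ii).
\end{proof}

We come to the Poincar\'e type inequality.

\begin{lemma}\label{poin}
Let $\{g_k\}\in\dd^s(u)$, with exceptional set $Z$. For all $x\notin Z$ and $k\in\zz$,
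$$\frac1{V_{\delta^k}(x)}\int_{B(x,\delta^k)}|u(y)-u(x)|\,d\mu(y)\ls\delta^{ks}g_k^*(x).$$
\end{lemma}

\begin{proof}
We may assume that $g_k^*(x)<\infty$. Take any $\lambda>[g_k^*(x)]^r$, and let
$y\in B(x,\delta^k)\setminus Z$ satisfy $G_k(y)<\infty$, as almost every point of the
ball does. For $j\ge k$, we have $B(y,\delta^j)\subset B(x,2A_0\delta^k)$. By
\eqref{doub}, the mean of $G_k$ over $B(y,\delta^j)$ is therefore at most
$\lambda_j:=C\delta^{(k-j)\omega}\lambda$, with $C\ge1$. So there are points
$$y_j\in B(y,\delta^j)\setminus Z\quad\text{with}\quad G_k(y_j)\le\lambda_j.$$
Let $J$ be the least integer greater than $k$ for which $G_k(y)\le\lambda_J$. Then
$\lambda_J\ls\lambda+G_k(y)$, and we may choose $y_k=x$ and $y_J=y$.

If $y_j\ne y_{j+1}$, then $\delta^{i+1}\le d(y_j,y_{j+1})<\delta^i$ for some $i\ge j-1$,
because $2A_0\delta\le1$. Using $g_i\le\delta^{-|i-k|\ve}G_k^{1/r}$ and then \eqref{r}, we get
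$$|u(y_j)-u(y_{j+1})|\ls\delta^{is-|i-k|\ve}\lambda_j^{1/r}
\ls\delta^{ks}\delta^{(j-k)(s-\ve)}\lambda_j^{1/r}\sim\delta^{ks}\lambda^{1/r-1}\lambda_j.$$
The numbers $\lambda_j$ grow geometrically, so summation over $k\le j<J$ yields
$$|u(x)-u(y)|\ls\delta^{ks}\lambda^{1/r-1}[\lambda+G_k(y)].$$
The mean of the right-hand side over $B(x,\delta^k)$ is at most $2\delta^{ks}\lambda^{1/r}$.
Letting $\lambda$ decrease to $[g_k^*(x)]^r$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{h-a}]
Let $\{g_k\}\in\dd^s(u)$ belong to $Y$, and let $x\notin Z$. Splitting $\cx$ into annuli
and using Lemmas \ref{poin} and \ref{envl}, we obtain
\begin{align}\label{tail}
\int_\cx|u(y)-u(x)|D_\gamma(x,y;\delta^k)\,d\mu(y)
&\ls\sum_{j\le k}\frac{\delta^{(k-j)\gamma}}{V_{\delta^j}(x)}\int_{B(x,\delta^j)}|u(y)-u(x)|\,d\mu(y)\notag\\
&\ls\delta^{ks}g_k^*(x)\sum_{j\le k}\delta^{(k-j)(\gamma-s-\ve)}\ls\delta^{ks}g_k^*(x).
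\end{align}
By Lemma \ref{envl}, the right-hand side is finite for almost every $x$. One such $x$
suffices to show that $u$ is integrable on balls and acts boundedly on
$\cg(\beta,\gamma)$. The kernel $Q_k(x,\cdot)$ has integral zero and, by \eqref{dec}, is
bounded by $CD_\gamma(x,\cdot;\delta^k)$. Hence \eqref{tail} gives
$\delta^{-ks}|Q_ku|\ls g_k^*$ almost everywhere. We conclude by Lemma \ref{envl}, taking the
infimum over $\{g_k\}$.
\end{proof}

\section{Embedding of Besov and Triebel--Lizorkin spaces via absorption}\label{s4}

In this section, we prove the opposite inclusion and then Theorem \ref{mr}.

\begin{theorem}\label{a-h}
For every $f\in\dot A^s_Y$, there is a function $u\in\dot H^s_Y$ such that $u=f$ in $(\cgg)'$
and $\|u\|_{\dot H^s_Y}\ls\|f\|_{\dot A^s_Y}$.
\end{theorem}

The proof uses functions of width $\delta^k$ that are smooth at the finer scale $\delta^{k+n}$. Let
$$\Gamma:=\frac{3\omega+3}{r},\qquad w_k(x,y):=[V_{\delta^k}(x)]^{-1}\Lambda_k(x,y)^{-\Gamma}.$$

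\begin{definition}
For $x\in\cx$, $k\in\zz$, and $n\in\zz_+$, let $\ct_{k,n}(x)$ be the class of all
functions $\phi$ of integral zero such that
$$|\phi(y)|\le w_k(x,y),\qquad
|\phi(y)-\phi(y')|\le\left[\frac{d(y,y')}{\delta^{k+n}}\right]^\eta w_k(x,y)$$
whenever $y,y'\in\cx$ and $d(y,y')\le\delta^{k+n}$.
\end{definition}

These classes increase with $n$. By Definition \ref{ati} and \eqref{dec}, if
$d(x,x')\le\delta^j$, then
\begin{equation}\label{qt}
Q_j(x,\cdot)\in C\,\ct_{j,0}(x),\qquad
Q_j(x,\cdot)-Q_j(x',\cdot)\in C[\delta^{-j}d(x,x')]^\eta\,\ct_{j,0}(x).
\end{equation}
Let $Q_j^{\rm t}\phi(z):=\int_\cx Q_j(y,z)\phi(y)\,d\mu(y)$. Our first lemma is the usual
almost orthogonality estimate, written for these classes.

\begin{lemma}\label{orth}
If $\phi\in\ct_{k,n}(x)$ and $i\in\zz_+$, then
$$Q^{\rm t}_{k+n+i}\phi\in C\delta^{i\eta}\,\ct_{k,n+i}(x),\qquad
Q^{\rm t}_{k-i}\phi\in C\delta^{i\eta}\,\ct_{k-i,0}(x).$$
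\end{lemma}

\begin{proof}
Let $j$ be $k+n+i$ or $k-i$. By Fubini's theorem, $Q_j^{\rm t}\phi$ has integral zero.
To treat size and regularity together, fix $z\in\cx$ and let $K$ be either $Q_j(\cdot,z)$ or
$[\delta^j/d(z,z')]^\eta[Q_j(\cdot,z)-Q_j(\cdot,z')]$, where $0<d(z,z')\le\delta^j$.
Then $K$ has integral zero and $|K|\ls E_j(\cdot,z)$. We have to show that
$$\left|\int_\cx K\phi\,d\mu\right|\ls\delta^{i\eta}w_{k\wedge j}(x,z).$$
We use the bound $\int_\cx E_j(y,z)\Lambda_j(y,z)^{\Gamma+1}\,d\mu(y)\ls1$, which follows
from \eqref{dec} and \eqref{max}.

If $j=k+n+i$, we may replace $\phi$ by $\phi-\phi(z)$. The claim follows because, by
\eqref{doub}, for all $y\in\cx$,
$$|\phi(y)-\phi(z)|\le\left[\frac{d(y,z)}{\delta^{k+n}}\right]^\eta[w_k(x,y)+w_k(x,z)]
\ls\delta^{i\eta}\Lambda_j(y,z)^{\Gamma+1}w_k(x,z).$$

If $j=k-i$, we may replace $K$ by $K-K(x)$. By (ii)--(iv) of Definition \ref{ati},
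$$|K(y)-K(x)|\ls[\delta^{-j}d(x,y)]^\eta E_j(x,z)+\mathbf 1_{\{d(x,y)>\delta^j\}}E_j(y,z).$$
We integrate this against $w_k(x,y)\,d\mu(y)$. By \eqref{max} and \eqref{dec}, the first
term contributes at most $C\delta^{i\eta}w_j(x,z)$. So does the second, because
$d(x,y)>\delta^j$ implies
\[
w_k(x,y)\ls\delta^{i(\Gamma-\omega)}w_j(x,y)\ls\delta^{i\eta}\Lambda_j(y,z)^\Gamma w_j(x,z).\qedhere
\]
\end{proof}

The next lemma gives a crude bound for the action of a distribution on $\ct_{k,n}(x)$
and justifies the use of $\sum_jQ_j=I$.

\begin{lemma}\label{expand}
Let $\phi\in\ct_{k,n}(x)$.
\begin{enumerate}
\item[{\rm(i)}] One has $\phi\in\mathring\cg(\eta,\eta)$ and
$\|\phi\|_{\cg(x,\delta^{k+l},\beta,\gamma)}\ls\delta^{-l\gamma-n\beta}$ for all $l\in\zz_+$.
\item[{\rm(ii)}] For every $f\in(\cgg)'$,
$$\langle f,\phi\rangle=\sum_{j\in\zz}\langle f,Q_j^{\rm t}\phi\rangle
\qquad\text{and}\qquad\langle f,Q_j^{\rm t}\phi\rangle=\int_\cx\phi\,Q_jf\,d\mu .$$
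\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Lambda:=\Lambda_k(x,y)$ and $\rho:=\delta^{k+l}+d(x,y)\le\delta^k\Lambda$. Since
$\Gamma\ge\omega+2$, doubling gives
$\Lambda^\beta w_k(x,y)\ls\delta^{-l\gamma}D_\gamma(x,y;\delta^{k+l})$. If
$d(y,y')\le\rho/(2A_0)$, then $w_k(x,y')\ls w_k(x,y)$ and hence
$$|\phi(y)-\phi(y')|\ls\left[1\wedge\frac{d(y,y')}{\delta^{k+n}}\right]^\eta w_k(x,y)
\le\delta^{-n\beta}\left[\frac{d(y,y')}\rho\right]^\beta\Lambda^\beta w_k(x,y).$$
This proves the norm estimate. The same computation with $\beta=\gamma=\eta$ shows that
$\phi\in\mathring\cg(\eta,\eta)$.

(ii) By \eqref{qt} and (i), the map $y\mapsto Q_j(y,\cdot)$ is continuous from the
separable space $\cx$ to $\cgg$. By \eqref{dec} and \eqref{doub},
$$E_j(y,z)\ls\Lambda_j(x,y)^{2\omega+2}[V_{\delta^j}(x)]^{-1}\Lambda_j(x,z)^{-\omega-2}.$$
As the proof of (i) needs only the decay exponent $\omega+2$, it follows that
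$\|Q_j(y,\cdot)\|_{\cg(x,\delta^j,\beta,\gamma)}\ls\Lambda_j(x,y)^{2\omega+2}$. Since
$\Gamma>3\omega+2$, the integral $Q_j^{\rm t}\phi=\int_\cx\phi(y)Q_j(y,\cdot)\,d\mu(y)$
converges as a Bochner integral in $\cgg$. Applying $f$ gives the second identity.

By Lemma \ref{orth} and (i), the norms of $Q^{\rm t}_{k+n+i}\phi$ and $Q^{\rm t}_{k-i}\phi$
in $\cg(x,\delta^k,\beta,\gamma)$ are at most $C_n\delta^{i(\eta-\beta)}$ and
$C\delta^{i(\eta-\gamma)}$, respectively. So $\sum_jQ_j^{\rm t}\phi$ converges absolutely in
$\cgg$. Its sum is $\phi$, because the series converges to $\phi$ weakly in $L^2(\cx)$ by
Definition \ref{ati}(i). This gives the first identity.
\end{proof}

The following estimate is the heart of the proof. Its constants do not depend on $n$.

\begin{proposition}\label{key}
Let $f\in(\cgg)'$ and $g_j:=\delta^{-js}|Q_jf|$. For all $x\in\cx$, $k\in\zz$, and $n\in\zz_+$,
\begin{equation}\label{key1}
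\sup_{\phi\in\ct_{k,n}(x)}|\langle f,\phi\rangle|\ls\delta^{ks}g_k^*(x)
\end{equation}
and
\begin{equation}\label{key2}
\sum_{j\ge k}\int_\cx|Q_jf(y)|w_k(x,y)\,d\mu(y)\ls\delta^{ks}g_k^*(x).
\end{equation}
\end{proposition}

\begin{proof}
Fix $x$. Let $\Phi(k,n)$ be the left-hand side of \eqref{key1}, which is finite by
Lemma \ref{expand}(i), and let $b_k:=\delta^{ks}g_k^*(x)$. By Lemma \ref{envl}, we may
assume that every $b_k$ is finite. Let $N\in\nn$ be a number to be chosen below.

\emph{Step 1) The scales $k-N\le j\le k+n+N$.} Since $j\ge k-N$, \eqref{dec} and \eqref{doub} give
$$E_j(y,z)\le C_N[V_{\delta^j}(y)]^{-1}\Lambda_k(y,z)^{-\Gamma}
\le C_N\delta^{(k-j)\omega}\Lambda_k(x,y)^{\Gamma+\omega}w_k(x,z).$$
Since also $j\le k+n+N$, it follows that
$$Q_j(y,\cdot)\in C_N\delta^{(k-j)\omega}\Lambda_k(x,y)^{\Gamma+\omega}\,\ct_{k,n}(x).$$
Here the regularity estimate comes from Definition \ref{ati}(iii) for points at distance at
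most $\delta^j$, and from the size estimate for distances in $(\delta^j,\delta^{k+n}]$. Thus
$|Q_jf(y)|\le C_N\delta^{(k-j)\omega}\Lambda_k(x,y)^{\Gamma+\omega}\Phi(k,n)$. We insert this
into the first factor of $|Q_jf|=|Q_jf|^{1-r}\delta^{jsr}g_j^r$. By \eqref{r},
$$|Q_jf(y)|\le C_N\Phi(k,n)^{1-r}\delta^{ksr}\Lambda_k(x,y)^{(\Gamma+\omega)(1-r)}
\delta^{(j-k)\ve r}[g_j(y)]^r.$$
Now $\sum_{j\ge k-N}\delta^{(j-k)\ve r}g_j^r\le C_NG_k$ and
$\Gamma-(\Gamma+\omega)(1-r)>\omega$. Hence \eqref{max} and \eqref{env} yield
\begin{equation}\label{mid}
\sum_{j=k-N}^{k+n+N}\int_\cx|Q_jf(y)|w_k(x,y)\,d\mu(y)\le C_N\Phi(k,n)^{1-r}b_k^r.
\end{equation}

\emph{Step 2) Absorption.} For $\phi\in\ct_{k,n}(x)$, expand $\langle f,\phi\rangle$ by Lemma
\ref{expand}(ii). Estimate the scales of Step 1) by \eqref{mid}, and all the others by
Lemma \ref{orth}. This gives
\begin{equation}\label{rec}
\Phi(k,n)\le C_N\Phi(k,n)^{1-r}b_k^r+C\sum_{i>N}\delta^{i\eta}[\Phi(k-i,n)+\Phi(k,n+i)],
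\end{equation}
where $C$ is independent of $N$. Let $\sigma:=\beta\vee\gamma<\eta$ and, for fixed $k$ and $n$,
$$S:=\sup_{l,m\in\zz_+}\delta^{(l+m)\sigma}\Phi(k-l,n+m).$$
Since $f$ is bounded with respect to the norm of $\cg(x,\delta^k,\beta,\gamma)$, Lemma
\ref{expand}(i) shows that $S<\infty$. Moreover, $\delta^{l\sigma}b_{k-l}\le b_k$ by Lemma
\ref{envl}, because $s+\ve<\sigma$. Apply \eqref{rec} at $(k-l,n+m)$, multiply by
$\delta^{(l+m)\sigma}$, and take the supremum over $l$ and $m$. We obtain
$$S\le C_NS^{1-r}b_k^r+2CS\sum_{i>N}\delta^{i(\eta-\sigma)}.$$
Choose $N$, independently of $f$, $x$, $k$, and $n$, so that
$2C\sum_{i>N}\delta^{i(\eta-\sigma)}\le1/2$. As $S$ is finite, $\Phi(k,n)\le S\ls b_k$, which
is \eqref{key1}. Inserting this into \eqref{mid} and letting $n\to\infty$ gives \eqref{key2}.
\end{proof}

Finally, we need a routine density lemma to identify functions with distributions. Let
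$C_b^\eta$ be the algebra of functions $\phi$ with bounded support such that
$|\phi(y)-\phi(y')|\le C_\phi[d(y,y')]^\eta$ for all $y,y'\in\cx$. It is contained in
$\cg(\eta,\eta)$. Let $\mathring C_b^\eta$ consist of its elements of integral zero. For any
$x\in\cx$, each of these is a multiple of an element of $\ct_{0,0}(x)$.

\begin{lemma}\label{dense}
The space $\mathring C_b^\eta$ is dense in $\cgg$. If $u$ is integrable on balls and
$\int_\cx u\phi\,d\mu=0$ for all $\phi\in\mathring C_b^\eta$, then $u$ is constant almost everywhere.
\end{lemma}

\begin{proof}
Let $\pi_\tau$ be the nearest point projection of $\mathbb C$ onto $\{|\zeta|\le\tau\}$, which is
$1$-Lipschitz. If $\phi$ is $\eta$-H\"older and tends to zero at infinity, then
$\phi-\pi_\tau\circ\phi\in C_b^\eta$. By \eqref{dec}, this applies to
$\phi=\sum_{|j|\le m}Q_jh$ for any $h\in L^2(\cx)$ with bounded support. Letting $\tau\to0$ and
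then $m\to\infty$, we see that $C_b^\eta$ is dense in $L^2(\cx)$. As it is also closed under
taking absolute values, it contains a function $\psi_0$ of integral $1$.

Let $\phi$ be in the unit ball of $\cg(x_0,1,\eta,\eta)$, for some $x_0\in\cx$, and have integral
zero. Then $e_\tau:=\pi_\tau\circ\phi$ lies in the same unit ball and $|e_\tau|\le\tau$.
Consider the two inequalities that define $\|e_\tau\|_{\cg(x_0,1,\beta,\gamma)}$, for
$\tau<1<R$. For $y\notin B(x_0,R)$, they hold with $c=R^{\gamma-\eta}$. For $y\in B(x_0,R)$, they
hold with $c=C_{x_0,R}\,\tau^{1-\beta/\eta}$, by taking a weighted geometric mean of the two
bounds on $e_\tau$. So $e_\tau\to0$ in $\cg(\beta,\gamma)$ as $\tau\to0$. Therefore the functions
$\phi-e_\tau+\psi_0\int_\cx e_\tau\,d\mu\in\mathring C_b^\eta$ converge to $\phi$, which proves the
first claim.

For the second claim, let $v:=u-\int_\cx u\psi_0\,d\mu$, so that $\int_\cx v\psi\,d\mu=0$ for all
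$\psi\in C_b^\eta$. Given such a $\psi$, choose $h_m\in C_b^\eta$ converging almost everywhere to
$\overline{\operatorname{sgn}(v\psi)}\in L^2(\cx)$. By dominated convergence,
$\int_\cx|v\psi|\,d\mu=\lim_m\int_\cx v\psi\,(\pi_1\circ h_m)\,d\mu=0$. Since $C_b^\eta$ is dense in
$L^2(\cx)$, it follows that $v=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{a-h}]
Let $g_j:=\delta^{-js}|Q_jf|$. By Lemma \ref{envl}, $\|\{g_k^*\}\|_Y\ls\|f\|_{\dot A^s_Y}$, so all
the $g_k^*$ are finite outside a null set $Z$. The same lemma gives
$\sum_{j\ge k}|Q_jf|\ls\delta^{ks}g_k^*$, because $\ve<s$. If $d(x,y)<\delta^k$, then
\eqref{qt}, \eqref{key1}, Lemma \ref{envl}, and $s+\ve<\eta$ give
$$\sum_{j<k}|Q_jf(x)-Q_jf(y)|\ls\sum_{j<k}\delta^{(k-j)\eta}\delta^{js}g_j^*(x)\ls\delta^{ks}g_k^*(x).$$
Consequently, whenever $d(x,y)<\delta^k$,
\begin{equation}\label{fin}
\sum_{j\in\zz}|Q_jf(x)-Q_jf(y)|\ls\delta^{ks}g_k^*(x)+\sum_{j\ge k}|Q_jf(y)|
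\ls\delta^{ks}[g_k^*(x)+g_k^*(y)].
\end{equation}
Fix $x_0\notin Z$. Define $u:=0$ on $Z$ and
$$u(y):=\sum_{j\in\zz}[Q_jf(y)-Q_jf(x_0)]\qquad\text{for }y\notin Z.$$
By \eqref{fin}, this series converges absolutely and $\{Cg_k^*\}\in\dd^s(u)$. Hence
$\|u\|_{\dot H^s_Y}\ls\|f\|_{\dot A^s_Y}$.

By the first inequality in \eqref{fin} and by \eqref{key2}, the series also converges in
$L^1(B(x_0,\delta^k))$ for every $k$. Thus Lemma \ref{expand}(ii) gives, for
$\phi\in\mathring C_b^\eta$,
$$\int_\cx u\phi\,d\mu=\sum_{j\in\zz}\int_\cx\phi\,Q_jf\,d\mu=\langle f,\phi\rangle.$$
Since $u\in(\cgg)'$ by Theorem \ref{h-a}, Lemma \ref{dense} shows that $u=f$.
\end{proof}

It remains to put the two inclusions together.

\begin{proof}[Proof of Theorem \ref{mr}]
By Theorem \ref{h-a}, the natural map from $\dot H^s_Y$ to $\dot A^s_Y$ is well defined and
bounded. By Lemma \ref{dense}, its kernel consists of the almost everywhere constant
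functions, and adding such a function to $u$ does not change $\|u\|_{\dot H^s_Y}$. By Theorem
\ref{a-h}, the map is onto and the induced bijection has a bounded inverse. The choices
$Y=L^p(\ell^q)$ and $Y=\ell^q(L^p)$ give (i) and (ii), respectively.
\end{proof}

\end{document}
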